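\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem,microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\setlist[enumerate]{leftmargin=*,itemsep=1pt,topsep=3pt,label=\textup{(\roman*)}}
\newcommand{\step}[2]{\smallskip\noindent\emph{Step #1. #2}\par\nopagebreak}

\begin{document}
\title{\bfseries A one-third bound for independent domination in cubic graphs with restricted cycle lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace{-3em}

\begin{abstract}
The independent domination number $i(G)$ is the smallest size of a maximal independent set of a graph $G$, and it is at least the domination number $\gamma(G)$. Cheng, Shen, and Zhang recently showed that $\gamma(G)\le n/3$ for cubic graphs of order $n$ and girth at least six. The stronger form of Verstra\"ete's conjecture asserts that $i(G)\le n/3$ for these graphs, and the best known bound is $5n/14$. We prove $i(G)\le n/3$ when, in addition, $G$ has no cycle of length $7$, $8$, or $10$. In particular, the stronger conjecture holds for girth at least eleven.
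\end{abstract}

\section{Introduction}\label{sec1}

We consider finite simple graphs. A set $D\subseteq V(G)$ is \emph{dominating} if each vertex outside $D$ is adjacent to a vertex of $D$, and \emph{independent} if it contains no two adjacent vertices. We write $\gamma(G)$ and $i(G)$ for the smallest sizes of a dominating set and of an independent dominating set. Thus $\gamma(G)\le i(G)$. A \emph{cubic} graph is a $3$-regular graph, a \emph{$k$-cycle} has $k$ edges, and the \emph{girth} is the least $k$ for which there is a $k$-cycle.

Reed~\cite{Reed} proved in 1996 that $\gamma(G)\le3n/8$ for every graph of order $n$ and minimum degree at least three. For cubic graphs, excluding short cycles brings the bound down to $n/3$. L\"owenstein and Rautenbach~\cite{LR} showed this for girth at least $83$, and Dorbec and Henning~\cite{DH} for girth at least six in the absence of $7$- and $8$-cycles. The last restriction has now been removed, confirming a conjecture of Verstra\"ete.

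\begin{theorem}[Cheng, Shen, and Zhang~\cite{CSZ}]\label{thm:CSZ}
If $G$ is a cubic graph of order $n$ and girth at least six, then $\gamma(G)\le n/3$.
\end{theorem}

One may ask whether the dominating sets in these theorems can be taken independent. For Reed's bound, Bre\v{s}ar, Dravec, and Henning~\cite{BDH} obtained $i(G)\le3n/8$ for all connected cubic graphs other than $K_{3,3}$ and the $5$-prism. For Theorem~\ref{thm:CSZ}, the question is the stronger form of Verstra\"ete's conjecture, recorded by Goddard and Henning~\cite{GH}.

\begin{conjecture}\label{conj}
If $G$ is a cubic graph of order $n$ and girth at least six, then $i(G)\le n/3$.
\end{conjecture}

The proofs in~\cite{CSZ,DH} allow a vertex that is already dominated to be selected later, so they do not give independence. Toward Conjecture~\ref{conj}, Henning, L\"owenstein, and Rautenbach~\cite{HLR} proved $i(G)\le4n/11$ in the bipartite case, and Abrishami and Henning~\cite{AH} extended this to all cubic graphs of girth at least six. The best bound we know of is the following.

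\begin{theorem}[Cho, Choi, Kwon, and Park~\cite{CCKP}]
If $G$ is a cubic graph of order $n$ with no $4$-cycle, then $i(G)\le5n/14$.
\end{theorem}

Ratios below $1/3$ are known for random cubic graphs~\cite{DW} and, through local algorithms, for sufficiently large girth~\cite{HW}. We reach the conjectured bound by excluding three further cycle lengths.

\begin{theorem}\label{thm:main}
Let $G$ be a cubic graph of order $n$ and girth at least six with no cycle of length $7$, $8$, or $10$. Then $i(G)\le\lfloor n/3\rfloor$. In particular, this holds for every cubic graph of girth at least eleven.
\end{theorem}

For these graphs, Theorem~\ref{thm:main} replaces $\gamma$ by $i$ in Theorem~\ref{thm:CSZ}. We do not settle Conjecture~\ref{conj} in full, and our theorem does not imply Theorem~\ref{thm:CSZ} for graphs with a $7$-, $8$-, or $10$-cycle. For arbitrary cubic graphs it gives a bound with an error term.

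\begin{corollary}\label{cor}
Let $G$ be a cubic graph of order $n$, and let $F\subseteq E(G)$ meet every cycle of length $3$, $4$, $5$, $7$, $8$, or $10$. Then $i(G)\le\lfloor n/3\rfloor+|F|$.
\end{corollary}

The arguments in~\cite{BDH,CSZ,CCKP,DH} use induction on weighted subcubic graphs. We keep the graph fixed, choose an extremal minimum independent dominating set, and apply discharging to it. The basic move replaces a vertex by a private neighbor. This is a classical device in domination theory; see Bollob\'as and Cockayne~\cite{BC}.

Section~\ref{sec2} reduces the theorem to an inequality for private neighbors and develops the exchanges we need. Section~\ref{sec3} describes the extremal set. Section~\ref{sec4} contains the discharging argument and the proof of the corollary.

\section{A counting bound and local exchanges}\label{sec2}

Until the proof of Corollary~\ref{cor}, $G$ is a cubic graph of order $n$ with no cycle of length
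\[
3,\ 4,\ 5,\ 7,\ 8,\ \text{or}\ 10.
\]
An \emph{$i$-set} is an independent dominating set of size $i(G)$. The following terms refer to a given $i$-set $D$.

The \emph{owners} of a vertex $x\notin D$ are its neighbors in $D$. We call $x$ \emph{private}, a \emph{double}, or a \emph{triple} according as it has one, two, or three owners. The \emph{rank} $\rho(v)$ of $v\in D$ is its number of private neighbors. An owner of a double or triple has rank at most two. The two neighbors of a private vertex other than its owner are its \emph{outer neighbors}. Each of them is private or a double.

Let $n_j$ be the number of vertices outside $D$ with $j$ owners.

\begin{proposition}\label{prop}
The graph $G$ has an $i$-set $D$ with $n_1\ge|D|+n_3$.
\end{proposition}

Since $n=|D|+n_1+n_2+n_3$ and $3|D|=n_1+2n_2+3n_3$, we have
\[
2n=5|D|+n_1-n_3.
\]
Hence Proposition~\ref{prop} gives $2n\ge6|D|$, which is Theorem~\ref{thm:main}.

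Two vertices of $D$ are \emph{linked} if they own the same double. If $\rho(v)=1$, let $v^*$ be the private neighbor of $v$. Such a vertex $v$ \emph{touches} $u\in D$ \emph{at} $q$ if $q$ is a private neighbor of $u$ adjacent to $v^*$. It \emph{faces} each double adjacent to $v^*$. Two vertices of rank one that touch each other are \emph{partners}.

We distinguish three kinds of vertices of rank at most one. A \emph{hole} has rank zero. A \emph{critical} vertex has rank one and has a partner. A \emph{mobile} vertex has rank one and has no partner. Holes and critical vertices are called \emph{weak}.

For $x\notin D$, let $O$ be the set of owners of $x$, and let $P$ be the set of their private neighbors other than $x$. The \emph{exchange at $x$} replaces $D$ by
\[
D_x=(D\setminus O)\cup\{x\}\cup P.
\]

\begin{lemma}\label{lem:exchange}
The set $D_x$ is independent and dominating. If $x$ is a double or triple, then
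\begin{equation}\label{eq:rank}
\sum_{v\in O}\rho(v)\ge|O|-1.
\end{equation}
If equality holds in~\eqref{eq:rank}, then $D_x$ is an $i$-set in which every vertex of $P$ is a hole.
\end{lemma}

\begin{proof}
By girth, $\{x\}\cup P$ is independent, and by definition it has no neighbor in $D\setminus O$. The vertex $x$ dominates $O$. No other vertex has two neighbors in $O$, so each vertex outside $D\cup\{x\}\cup P$ has an owner in $D\setminus O$. Thus $D_x$ is independent and dominating, and $|D_x|\ge|D|$ gives~\eqref{eq:rank}. For $p\in P$, the former owner of $p$ is adjacent to $x$, and the outer neighbors of $p$ have owners in $D\setminus O$. So $p$ has no private neighbor with respect to $D_x$.
\end{proof}

If $\rho(v)=1$, the exchange at $v^*$ replaces $v$ by $v^*$ and gives another $i$-set. We call it the \emph{flip} of $v$. By girth, it has the following effect. The new vertex $v^*$ has rank one. Each vertex linked to $v$ gains one private neighbor, each vertex touched by $v$ loses one, and no vertex does both. All other vertices keep their private neighbors. In particular, flipping a mobile vertex creates no hole, while flipping a partner of a critical vertex turns that vertex into a hole.

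Let $\tau(v)$ be the number of triples owned by $v\in D$. If $\rho(v)=1$, let $\sigma(v)$ be the number of doubles faced by $v$. The flip of $v$ changes the number of triples by $\sigma(v)-\tau(v)$.

\begin{lemma}\label{lem:weak}
The following hold for every $i$-set.
\begin{enumerate}
\item Let $x$ be a double or triple, and let $v$ touch an owner $u$ of $x$. When $v$ is flipped, $x$ keeps the same owners, none of them gains a private neighbor, and every weak owner stays weak. Moreover, every vertex $v'\ne v$ that touches an owner other than $u$ keeps rank one.
\item No two weak vertices are linked. If two owners of a triple are weak, then the third has rank two.
\item If two owners of a triple are weak, then no vertex touches the third.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Part \textup{(i)}.} Let $v$ touch $u$ at $q$. By girth, neither $v$ nor $v^*$ is adjacent to $x$, and $v$ is not linked to $u$. If $v$ were linked to another owner $w$, the path $vv^*quxw$ would close to a $7$-cycle. If $v'\ne v$ touches $w$ at $q'$, then
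\[
v\,v^*\,q\,u\,x\,w\,q'\,(v')^*\,v'
\]
is a path. A link between $v$ and $v'$ would give a $10$-cycle, and an edge $v^*(v')^*$ would give a $7$-cycle. So $v'$ keeps rank one. Finally, a critical owner touched by $v$ becomes a hole. Any other critical owner keeps its partners, by what we have just shown.

\emph{Part \textup{(ii)}.} Suppose that a double or triple has two weak owners and no owner of rank two. If one of these weak owners is critical, flip one of its partners. By~(i), after at most two such flips both are holes, and the third owner, if present, has rank at most one. This contradicts~\eqref{eq:rank}.

\emph{Part \textup{(iii)}.} Flipping a vertex that touches the third owner would lower the rank of that owner to one. The other two stay weak by~(i), contrary to~(ii).
\end{proof}

\section{Structure of an extremal set}\label{sec3}

Call an $i$-set \emph{lean} if it has the fewest holes among all $i$-sets. Flipping a mobile vertex of a lean set gives a lean set.

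\begin{claim}\label{cl:hole}
In a lean set, every double or triple owned by a hole has an owner of rank two that is touched by no mobile vertex.
\end{claim}

\begin{proof}
Let $x$ be owned by a hole $h$. Suppose first that $x$ has no owner of rank two. By Lemma~\ref{lem:weak}(ii), its other owners are mobile. If $x$ is a double, flipping the other owner gives $h$ a private neighbor and reduces the number of holes. If $x$ is a triple, flip one mobile owner. By girth, the ranks of the other two owners do not change, and we are in the case of a double. Thus in every lean set $x$ has an owner of rank two.

Suppose now that each owner of rank two is touched by a mobile vertex. If one mobile vertex touches all of them, flip it. By Lemma~\ref{lem:weak}(i), this contradicts the first paragraph. So $x$ has two owners $r,r'$ of rank two, touched by mobile vertices $v,v'$ respectively, and neither of these touches both.

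Flip $v$. Then $v'$ keeps rank one and still touches $r'$. Since $v$ is linked to no hole, a new partner of $v'$ would be a vertex of former rank two touched by $v$ and $v'$ at different private neighbors. The paths from $v^*$ to $(v')^*$ through that vertex and through $x$ would form a $10$-cycle. Hence $v'$ is still mobile, and flipping it again contradicts the first paragraph.
\end{proof}

From now on, let $D$ be a lean set with the fewest triples and, subject to this, the most critical vertices. Every mobile vertex $v$ satisfies
\begin{equation}\label{eq:sigma}
\sigma(v)\ge\tau(v).
\end{equation}
Call $v$ \emph{neutral} if equality holds and \emph{blocked} otherwise. The \emph{load} $\ell(r)$ of $r\in D$ is four times the number of neutral vertices touching $r$, plus twice the number of blocked vertices touching $r$.

\begin{claim}\label{cl:load}
Every vertex of rank two has load at most eight.
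\end{claim}

\begin{proof}
Let $r$ have private neighbors $q,q'$, and suppose that $\ell(r)>8$. At least three mobile vertices touch $r$, and one of them is neutral. Let $v$ be a neutral vertex touching $r$ at $q$. At most two vertices touch $r$ at $q$, so some mobile vertex $u$ touches it at $q'$. Consider the path $vv^*qrq'u^*u$. As there is no $8$-cycle, $u$ and $v$ are not linked.

Flipping $v$ preserves the numbers of holes and triples and makes $r$ and $u$ partners. If $v$ were linked to no critical vertex, every critical vertex would stay critical, contrary to the choice of $D$. So $v$ shares a double $x$ with a critical vertex $c$. Fix a partner $d$ of $c$.

Now flip $u$ instead. Then $v$ and $r$ become partners. The vertex $x$ stays a double, since an edge $u^*x$ would give a $7$-cycle. Also $c$ keeps rank one, since $u$ is mobile and a link between $u$ and $c$ would give a $10$-cycle. By Lemma~\ref{lem:weak}(ii), $c$ is no longer critical. Hence the rank of $d$ has changed, and so $u$ is linked to $d$ in $D$.

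This applies to every mobile vertex touching $r$ at $q'$. Two of them would give an $8$-cycle through $q'$ and $d$, so $u$ is the only one. The preceding paragraph used only that $v$ is mobile and linked to a critical vertex. The same is now known of $u$, so $v$ is the only mobile vertex touching $r$ at $q$. This leaves only two mobile vertices touching $r$, a contradiction.
\end{proof}

A vertex of rank two is \emph{two-sided} if it is touched at both private neighbors and at least one of the vertices touching it is mobile.

\begin{claim}\label{cl:double}
Let $r$ have rank two and own a triple. If $r$ is not two-sided and $\ell(r)>4$, then a private neighbor of $r$ is adjacent to a double.
\end{claim}

\begin{proof}
All mobile vertices touching $r$ do so at one private neighbor $q$, and no vertex touches $r$ at the other private neighbor $q'$. Since $\ell(r)>4$, some neutral vertex $v$ touches $r$. Suppose that $q'$ is adjacent to no double. Then both its outer neighbors are private, with owners of rank at least two.

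Flip $v$. These outer neighbors stay private because there is no $5$-cycle. Their owners lose no private neighbor because there is no $7$-cycle. By Lemma~\ref{lem:weak}(i), $r$ still owns its triple. Thus $r$ is now mobile with $\sigma(r)=0$ and $\tau(r)=1$. Flipping $r$ gives a lean set with fewer triples than $D$.
\end{proof}

\begin{claim}\label{cl:critical}
If a triple has a critical owner and an owner of rank two, then it has an owner of rank two that is not two-sided.
\end{claim}

\begin{proof}
Suppose not. Let the owners be $c,r,r'$, with $c$ critical and $\rho(r)=2$. Choose a mobile vertex $v$ and a vertex $u$ that touch $r$ at different private neighbors. They are not linked, as there is no $8$-cycle. After the flip of $v$, the vertices $r$ and $u$ are partners, and $c$ is still weak. By Lemma~\ref{lem:weak}(ii), $r'$ has rank two in the new set. By Lemma~\ref{lem:weak}(i), it has rank two in $D$ and is not touched by $v$. So it is two-sided in $D$ and is touched by some $v'\ne v$. By Lemma~\ref{lem:weak}(i), $v'$ still touches $r'$ after the flip, contrary to Lemma~\ref{lem:weak}(iii).
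\end{proof}

A triple is \emph{hard} if it has one critical owner and two mobile owners. A mobile vertex is \emph{heavy} if it is linked to a critical vertex or owns a hard triple.

\begin{claim}\label{cl:heavy}
If a heavy vertex faces a double with a critical owner, then the other owner has rank two and load at most four.
\end{claim}

\begin{proof}
Let the heavy vertex $v$ face a double $m$ with owners $w,e$, where $w$ is critical. Let $x$ be a double or hard triple owned by $v$ and by a critical vertex $c$, and let $d$ be a partner of $c$. If $x$ is a triple, call its third owner $f$. Otherwise omit $f$ and $f^*$ in what follows. All cycles below are obtained from the paths
\[
m\,v^*\,v\,x\,c\,c^*\,d^*\,d
\qquad\text{and}\qquad
m\,v^*\,v\,x\,f\,f^*.
\]

Flip $d$. Then $c$ is a hole, and $v,f$ keep rank one. The exchange at $x$ therefore gives the $i$-set
\[
D'=(D\setminus R)\cup A,\qquad R=\{v,f,c,d\},\qquad A=\{v^*,f^*,x,d^*\},
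\]
in which $v^*$ is a hole. No vertex other than $x$ has two neighbors in $R$, since this would give a cycle of length $4$, $5$, or $7$. Consequently, a vertex of $D\setminus R$ can gain a private neighbor only if it is linked in $D$ to a vertex of $R$. It can lose only private neighbors adjacent to $A$.

The vertex $m$ has no neighbor in $R$, as this would give a cycle of length $3$, $5$, or $8$. So $m$ is a triple for $D'$, with owners $v^*,w,e$. A link from $w$ or $e$ to $v$, to $c$ or $f$, or to $d$ would give a cycle of length $5$, $7$, or $10$, respectively. Hence neither $w$ nor $e$ gains a private neighbor.

We show that $w$ is weak in $D'$. Suppose it is not a hole, and let $z$ be one of its partners in $D$. Then $z\ne d$. Also $z\ne c$ because there is no $8$-cycle, so $z\notin R$. By Lemma~\ref{lem:weak}(ii), $z$ is not linked to $c$ or $d$. A link to $v$ or $f$ would give an $8$- or $10$-cycle. The vertex $z^*$ is not adjacent to $v^*$ or $f^*$, since $v,f$ are mobile, and an edge from $z^*$ to $x$ or $d^*$ would give a $7$- or $10$-cycle. Thus $z$ is still a partner of $w$.

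By Lemma~\ref{lem:weak}(ii) and~(iii), $e$ has rank two in $D'$ and no vertex touches it there. In particular, it has the same two private neighbors in $D$.

Let $b$ be a mobile vertex touching $e$ in $D$. The equalities $b=v$ and $b=f$ would give a $4$- and an $8$-cycle, so $b\notin R$. The vertex $b^*$ is not adjacent to $v^*$, $f^*$, or $d^*$, since $b$ is mobile, and an edge $b^*x$ would give a $7$-cycle. So $b$ keeps $b^*$ as a private neighbor. As it does not touch $e$ in $D'$, it must gain another one. A link from $b$ to $v$ would give an $8$-cycle, and a link to $c$ or $f$ would give a $10$-cycle. Hence $b$ is linked to $d$. Two such vertices $b$ would give an $8$-cycle if they touch $e$ at the same private neighbor, and a $10$-cycle otherwise. Therefore $\ell(e)\le4$.
\end{proof}

It remains to treat triples with two weak owners. Call a vertex \emph{rich} if it is a double or a private neighbor of a vertex of rank three. If $r$ has rank two and private neighbors $q,q'$, call $q$ \emph{spare} if $q'$ is adjacent to more than $\tau(r)$ doubles.

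\begin{claim}\label{cl:poor}
Let $t$ be a triple with owners $h,w,r$, where $h$ is a hole and $w$ is weak. Let $p_1,p_2$ be the private neighbors of $r$, and let $Y$ be the set of their four outer neighbors.
\begin{enumerate}
\item If $w$ is a hole, then every vertex of $Y$ is rich.
\item If $w$ is critical, $\tau(h)\ge2$, and no vertex of $Y$ is rich, then $Y$ contains two spare vertices.
\end{enumerate}
\end{claim}

\begin{proof}
By Lemma~\ref{lem:weak}(iii), each vertex of $Y$ that is not rich is a private neighbor of a vertex $r'$ of rank two. By girth, $r'\ne r$. Moreover, $r'$ has no common neighbor with $r$, $h$, or $w$, since this would give a $5$- or $7$-cycle.

\emph{Part \textup{(i)}.} The exchange at $t$ gives an $i$-set in which the holes $h,w$ are replaced by the holes $p_1,p_2$. It creates no other hole. Indeed, $t$ has private neighbors $h,w$, and a vertex that loses a private neighbor becomes linked to $p_1$ or $p_2$, so that Lemma~\ref{lem:weak}(ii) applies. The new set is therefore lean. A vertex $r'$ as above would now have rank one and be linked to a hole, contrary to Claim~\ref{cl:hole}.

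\emph{Part \textup{(ii)}.} Let $d$ be a partner of $w$. For $j=1,2$, choose any outer neighbor $q_j$ of $p_j$. Let $r_j$ be its owner and $q_j'$ the other private neighbor of $r_j$. Let $s_j$ be the number of doubles adjacent to $q_j'$, and put $\tau_j=\tau(r_j)$, both with respect to $D$. We prove that
\begin{equation}\label{eq:spare}
(s_1-\tau_1)+(s_2-\tau_2)\ge1.
\end{equation}
Then for every choice one of $q_1,q_2$ is spare. It follows that both outer neighbors of $p_1$, or both outer neighbors of $p_2$, are spare.

We flip $d$, exchange at $t$, flip $r_1$, and flip $r_2$. To justify these moves, consider the paths
\[
d\,d^*\,w^*\,w\,t\,r\,p_j\,q_j\,r_j\,q_j'\qquad(j=1,2).
\]
As there is no $7$-cycle, $d^*$ has no neighbor in $Y$, and $d,h$ have no common neighbor. As there is no $10$-cycle, $d,r_j$ have no common neighbor.

The flip of $d$ makes $w$ a hole and leaves $r$ with rank two, by Lemma~\ref{lem:weak}. As in~(i), the exchange at $t$ then gives an $i$-set and preserves the number of holes. Now $r_j$ has rank at most one and is linked through $q_j$ to the hole $p_j$. By Lemma~\ref{lem:weak}(ii), it is mobile with private neighbor $q_j'$. In particular, $q_j'\notin Y$ and $r_1\ne r_2$. A common neighbor of $r_1,r_2$ would give an $8$-cycle, and an edge $q_1'q_2$ would give a $7$-cycle. So after the flip of $r_1$, the vertex $r_2$ still has rank at most one and is linked to the hole $p_2$. It is again mobile, and we flip it.

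Each of the last two flips removes a hole and creates none. Since $D$ is lean, the flip of $d$ must have created two holes. Thus $\sigma(d)=0$, and the final set is lean.

The flip of $d$ creates no triple. The exchange removes $t$ and at least one other triple of $h$, and it creates only the triple $r$. We have seen that $r_j$ has no common neighbor with any of $d,h,w,r,r_{3-j}$, so it still owns $\tau_j$ triples when it is flipped. A common neighbor of $q_j'$ with $p_j$, $p_{3-j}$, $d^*$, or $q_{3-j}'$ would give a cycle of length $5$, $7$, $8$, or $10$. So the outer neighbors of $q_j'$ have gained no owner, and $r_j$ faces at most $s_j$ doubles when it is flipped. The number of triples has therefore changed by at most $-1+(s_1-\tau_1)+(s_2-\tau_2)$. The choice of $D$ gives~\eqref{eq:spare}.
\end{proof}

\section{Completion of the proof}\label{sec4}

\begin{proof}[Proof of Proposition~\ref{prop}]
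Let $D$ be the set chosen in Section~\ref{sec3}. Give each $v\in D$ charge $12(\rho(v)-1)$, each triple charge $-12$, and every other vertex charge zero. The total is $12(n_1-|D|-n_3)$. We move charge by the following rules and show that no vertex ends with negative charge.
\begin{enumerate}[label=\textup{(R\arabic*)}]
\item A vertex of rank at least two sends $4$ to each neutral vertex touching it and $2$ to each blocked vertex touching it.
\item A double adjacent to a private neighbor of $v$, where $v$ is mobile or has rank two, sends $6$ to $v$ if $v$ is heavy and $4$ otherwise.
\item A mobile vertex sends charge to each double or triple it owns. It sends $4$ to a double with a critical owner, $3$ to any other double, $6$ to a hard triple, and $4$ to any other triple.
\item A hole $h$ receives $6$ from each double it owns. If $\tau(h)\ge2$, it also receives $4$ from each triple it owns.
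\item A vertex of rank three sends $4$ to a vertex of rank two for each edge between their private neighbors.
\item In the situation of Claim~\ref{cl:poor}(ii), choose two spare vertices of $Y$. The owner of each sends $2$ to $r$.
\item Finally, each vertex $r$ of rank two sends all its charge, denoted by $\beta(r)$, to the unique double or triple it owns.
\end{enumerate}

\step{1}{Vertices of rank zero, one, or three end with nonnegative charge.}

A hole $h$ starts with $-12$. It receives $18,12,14,12$ when $\tau(h)=0,1,2,3$, respectively. A critical vertex keeps charge zero. A vertex of rank three starts with $24$ and sends at most $4$ for each of the six edges from its private neighbors to their outer neighbors.

Let $v$ be mobile. Each outer neighbor of $v^*$ is a double or a private neighbor of a vertex of rank at least two. So each gives $v$ a payment under (R1) or (R2). By~\eqref{eq:sigma}, either $v$ is neutral, or $\sigma(v)=2$, or $(\tau(v),\sigma(v))=(0,1)$.

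If $v$ is not heavy, it sends $6+\tau(v)$. It receives $8$ in the first two cases and $6$ in the third. If $v$ is heavy, it sends at most $8+2\tau(v)$. It receives $8+2\sigma(v)$ in the first two cases and $8$ in the third. In every case it receives at least as much as it sends.

\step{2}{Each vertex of rank two sends at least $4$ under \textup{(R7)}.}

Let $\rho(r)=2$. A payment by $r$ under (R6) corresponds to an edge from a spare private neighbor of $r$ to another private vertex. There are at most two such edges. Indeed, if both private neighbors of $r$ are spare, then each has a double as one of its outer neighbors. So $r$ pays at most $4$ under (R6). If it pays anything, it receives at least $4(\tau(r)+1)$ under (R2). With Claim~\ref{cl:load}, this gives
\begin{equation}\label{eq:beta1}
\beta(r)\ge12-\ell(r)\ge4.
\end{equation}
If $r$ owns a triple and one of its private neighbors has a rich outer neighbor, the same count, together with (R5), gives
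\begin{equation}\label{eq:beta2}
\beta(r)\ge16-\ell(r).
\end{equation}
Suppose that $r$ owns a triple and is not two-sided. Using~\eqref{eq:beta1} when $\ell(r)\le4$, and Claim~\ref{cl:double} with~\eqref{eq:beta2} otherwise, we obtain
\begin{equation}\label{eq:beta3}
\beta(r)\ge8.
\end{equation}

\step{3}{Every double ends with nonnegative charge.}

A double with no weak owner receives at least $3+3$ and sends at most $6$. A double owned by a hole sends at most $6+6$. It receives at least $12$, by Claim~\ref{cl:hole} and~\eqref{eq:beta1}.

If a double has a critical owner, its other owner is not weak and sends it at least $4$. This suffices unless a heavy vertex faces the double. In that case the double sends $6$, and it receives at least $8$ by Claim~\ref{cl:heavy} and~\eqref{eq:beta1}.

\step{4}{Every triple ends with nonnegative charge.}

Let $t$ be a triple. Every owner that is not weak sends it at least $4$, which settles the case of no weak owner.

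Suppose that $t$ has exactly one weak owner. If this owner is a hole, then $t$ needs at most $16$. By Claim~\ref{cl:hole} and~\eqref{eq:beta1}, it receives at least $12+4$. If the owner is critical, then $t$ needs $12$. It receives $6+6$ when it is hard. Otherwise it receives at least $8+4$, by Claim~\ref{cl:critical} and~\eqref{eq:beta3}.

Finally, suppose that $t$ has two weak owners. By Lemma~\ref{lem:weak}, the third owner $r$ has rank two and load zero, so $\beta(r)\ge12$. This suffices unless $t$ pays under (R4).

If both weak owners are holes, then $t$ needs at most $20$. By Claim~\ref{cl:poor}(i), $r$ receives $16$ under (R2) and (R5) and pays nothing under (R6). Hence $\beta(r)=28$.

In the remaining case, one weak owner is critical and the other is a hole $h$ with $\tau(h)\ge2$. Then $t$ needs $16$. If the set $Y$ of Claim~\ref{cl:poor} contains a rich vertex, use~\eqref{eq:beta2}. Otherwise no private neighbor of $r$ is adjacent to a double, so neither is spare. Under (R6), $r$ then pays nothing and receives $4$. Hence $\beta(r)=16$.

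The total charge is therefore nonnegative, so $n_1\ge|D|+n_3$. Proposition~\ref{prop} and Theorem~\ref{thm:main} follow.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
We use a standard covering construction. Since free groups are residually finite, there is a finite group $\Gamma$ with elements $a_e$, $e\in F$, such that no nonempty reduced word of length at most ten in these elements equals the identity. Take one copy of $G-F$ for each $g\in\Gamma$, and orient the edges of $F$. For each $e=uv\in F$ and each $g$, join $u$ in copy $g$ to $v$ in copy $ga_e$. The resulting graph $\widetilde G$ is cubic.

A cycle that uses an added edge spells a nonempty word equal to the identity. This word is reduced, since two consecutive inverse letters would make the cycle use one edge twice. Thus every cycle of length at most ten lies in a single copy of $G-F$, and Theorem~\ref{thm:main} applies to $\widetilde G$. Some copy meets a minimum independent dominating set of $\widetilde G$ in a set $I$ of size at most $\lfloor n/3\rfloor$. The set $I$ is independent in $G-F$, and every vertex that it fails to dominate is an end of an edge of $F$.

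Restore the edges $uv\in F$ one at a time. If $u,v\in I$, remove $u$ and add a maximal independent subset of its at most two undominated neighbors. Otherwise, if an end of $uv$ is undominated, add one such end. Each step keeps $I$ independent and increases $|I|$ by at most one. Afterwards $u$, $v$, and all previously dominated vertices are dominated. We end with an independent dominating set of $G$ of size at most $\lfloor n/3\rfloor+|F|$.
\end{proof}

\end{document}
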